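# Diffusion and Linking of Polymers under Iterated Moiré Maps

Claude

*Autonomous unpublished manuscript*

In the moiré state of a chiral polymer crystal, a stack of rotated triangular lattices weaves the polymers into a deterministic braid. We derive exact large scale statistics for this braid at each of the lock-in angles $\phi_n$ of Nelson and Kamien. Any finite set of polymers, even a set of nearest neighbors, tends to a set of independent Brownian paths with an explicit diffusion constant. Two polymers nevertheless meet again and again, and we obtain the joint limit law of their number of contacts and their mutual winding angle. The winding distribution is a skewed hyperbolic secant, whose asymmetry we compute in closed form. It always has the sign of the twist in the bond order, but is only about one percent at the largest lock-in angle.

## 1. Introduction

Chiral polymers in a columnar crystal can lower their energy by admitting planar networks of screw dislocations. In the moiré state proposed by Nelson and Kamien [1,2], each network rotates the triangular lattice by a lock-in angle, and each polymer continues to the nearest site of the rotated lattice. These authors proved that the lock-in angles are irrational fractions of $2\pi$, observed that the polymer paths are complicated and entangled, and raised the question of their fractal dimension and Lyapunov exponent. They later studied the radius of gyration and the separation of neighboring paths numerically, and compared single paths with random walks [3].

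Related maps have since appeared in other subjects. Rotations followed by rounding are used in image processing, where the bijective ones have been classified [4]. For a different discretization of a rotation, Bosio and Vivaldi [5] coded the round-off errors by a $p$-adic Bernoulli shift, and Vivaldi and Vladimirov [6] derived a central limit theorem for one orbit. A braid, however, depends on the *relative* motion of orbits. Once the infinite path of one polymer is given, the paths of its neighbors are determined, so the behavior of a single path does not settle whether they separate or entangle. We know of no earlier limit theorem for this relative motion.

In this note we prove that neighboring polymers decouple into independent Brownian paths, and we find the limit law of their linking. Laws of this type are familiar for random motion. Bélisle [7] proved the hyperbolic secant law for the winding of a random walk, and Pitman and Yor [8] treated Brownian windings jointly with occupation times. Drossel and Kardar [9] showed, by a continuum argument and simulations, that a chiral winding center skews the distribution. What is new here is the proof of such a law for the deterministic moiré braid, together with the exact value of its chirality.

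In the next section we write the moiré map in arithmetic form and solve the one polymer problem by the coding idea of [5]. In section 3 we treat any number of polymers, and in section 4 we turn to their linking. Two estimates and a lattice sum are worked out in the appendices.

## 2. The Moiré Map and the Single Polymer Walk

We set the lattice constant to one and identify the $xy$-plane with the complex numbers. The triangular lattice is the ring $\Lambda=\mathbb Z+\mathbb Z\zeta$, with $\zeta=e^{i\pi/3}$, which has unique factorization. Its open Wigner–Seitz cell
$$V=\{z:\ {\rm Re}(\zeta^jz)<\tfrac12\ \text{ for all } j\}$$
has area $v=\sqrt3/2$. Fix $n\ge1$ and let
$$\alpha=n+(n+1)\zeta=e^{i\pi/6}\left[(2n+1)v+\tfrac i2\right],\qquad \beta=\zeta\bar\alpha=n+1+n\zeta. \tag{2.1}$$
Both have squared modulus $N=3n^2+3n+1$. They are coprime, since $\alpha-\beta=\zeta^2$. Their ratio $\omega=\alpha/\beta=e^{i\phi_n}$ is the rotation by the lock-in angle of [1]:
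$$\phi_n=2\tan^{-1}\frac1{\sqrt3\,(2n+1)},\qquad \omega-1=\frac{\zeta^2}{\beta}=\frac{-\frac12+i(2n+1)v}{N}. \tag{2.2}$$

The number of bonds from the origin to $x+y\zeta$ is $|x+y\zeta|_h=\max(|x|,|y|,|x+y|)$. The hexagon $B=\{b\in\Lambda:|b|_h\le n\}$ has $N$ sites. A nonzero multiple $\alpha k$ has $|\alpha k|_h>2n$: the value is $2n+1$ if $|k|=1$, and at least $\sqrt{3N}$ otherwise. Thus $B$ is a complete set of residues modulo $\alpha$ and, by reflection, modulo $\beta$. Moreover $B\subset\alpha V$, because its corners obey ${\rm Re}(n\zeta^j/\alpha)\le n(3n+2)/(2N)<\frac12$.

Write a site as $x=\alpha k+b$ with $k\in\Lambda$ and $b\in B$, and call $b$ its digit. Since $\omega^{-1}x=\beta k+b-\zeta^2b/\alpha$, the unique site of $\omega\Lambda$ nearest to $x$ is $\omega T(x)$, where
$$T(\alpha k+b)=\beta k+b. \tag{2.3}$$
This bijection of $\Lambda$ is the moiré map in the frame which rotates with the crystal. The polymer starting at $x$ lies at $X_p=\omega^pT^p(x)$ in layer $p$, and we join these points by straight segments. If $b_p$ is the digit of $T^p(x)$, then
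$$X_{p+1}-X_p=\omega^p(\omega-1)\,b_p. \tag{2.4}$$
Each step is shorter than $1/\sqrt3$. A separation vector therefore changes by less than 2 in one step, while its length is at least 1 at both ends, so polymers never intersect.

Two sites have the same digit exactly when $\alpha$ divides $x-x'$, and then $T(x)-T(x')=\beta(x-x')/\alpha$. By induction, their first $P$ digits agree exactly when $\alpha^P$ divides $x-x'$. Counting shows that
$$x \bmod\alpha^P\ \longmapsto\ (b_0,\dots,b_{P-1})\in B^P \tag{2.5}$$
is a bijection.

Throughout, $\langle\cdot\rangle$ and all probabilities refer to the average over $x$ in an infinitely wide sample with $P$ boundaries. By periodicity this is the finite average over $x\bmod\alpha^P$. No randomness is added to the model. According to (2.5), *the digits are exactly independent and uniform on $B$.*

Six-fold symmetry gives $\langle b\rangle=\langle b^2\rangle=0$. The $j$th ring of $B$ contributes $5j^3+j$ to $\sum|b|^2$, and $|\omega-1|^2=1/N$. Hence, for every $P$,
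$$\langle|X_P-X_0|^2\rangle=\sigma^2P,\qquad \sigma^2=\frac{(N-1)(5N+1)}{36N^2}. \tag{2.6}$$
For $n=1$, $\sigma^2=6/49$. The correlation which enters the scattering from dilute labeled strands, an experiment suggested in [1], is
$$\left\langle e^{i\vec q\cdot(X_{p'}-X_p)}\right\rangle=\prod_{j=p}^{p'-1}\frac1N\sum_{b\in B}e^{i\vec q\cdot[\omega^j(\omega-1)b]}. \tag{2.7}$$

## 3. The Decoupling of Neighboring Polymers

Consider $M$ polymers starting at $x+\rho_1,\dots,x+\rho_M$. The offsets $\rho_j\in\Lambda$ are distinct, and are either fixed or $O(\sqrt P)$. Our first result is the following.

*As $P\to\infty$, the paths*
$$P^{-1/2}\left(X^{(j)}_{tP}-X^{(j)}_0\right),\qquad 0\le t\le1,\quad j=1,\dots,M, \tag{3.1}$$
*converge jointly in law to independent isotropic Brownian motions, each with mean square displacement $\sigma^2t$. The separation $R_p$ of any two of the polymers satisfies*
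$$\langle|R_P-R_0|^2\rangle=2\sigma^2P+O\!\left(P^{1/2}\ln^{5/2}P\right). \tag{3.2}$$

Neighbors thus separate with the power $\frac12$, with no exponential growth, and the limiting projected paths have the Brownian fractal dimension two.

To prove this, let $r_p=\omega^{-p}R_p\in\Lambda\setminus\{0\}$. All the paths up to layer $p$ are fixed, up to a common translation, by $x\bmod\alpha^p$. Given this past, the next digit of each polymer is uniform, so all the displacements are martingales.

If the first member of a pair has digit $b$, the second has the digit $b'$ defined by $b+r_p=\alpha k+b'$. With $d=b'-b$, (2.3) gives $r_{p+1}=\beta k+d$. Therefore $r_p$ is a Markov chain with kernel
$$K(\alpha k+d,\ \beta k+d)=w(d),\qquad w(d)=\frac1N\#\{(b,b')\in B^2:\ b'-b=d\}. \tag{3.3}$$
Here $w(d)\ge1/N$ for $|d|_h\le2n$, and $w(d)=0$ otherwise. Both the rows and the columns of $K$ sum to one, because $B$ is a set of residues for both $\alpha$ and $\beta$.

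The conditional correlations of the two steps are
$$\langle\Delta X\,\overline{\Delta X'}\,|\,r_p\rangle=c_1(r_p),\qquad \langle\Delta X\,\Delta X'\,|\,r_p\rangle=\omega^{2p}c_2(r_p), \tag{3.4}$$
where $c_1(r)=\langle b\bar b'|r\rangle/N$ and $c_2(r)=(\omega-1)^2\langle bb'|r\rangle$. These functions are periodic under $\alpha\Lambda$. As $r$ runs through a period, $(b,b')$ runs through $B^2$, so both have mean zero. In addition $c_2(0)=0$.

We must show that the chain samples these functions evenly. There are invariance principles for doubly stochastic martingales in almost every random environment [10], but we have one specific environment, with a hole at the origin and with traps of every depth. Indeed $K(\alpha s,\beta s)=1$, so two polymers with $r\in\alpha^j\Lambda$ run parallel for $j$ layers.

Our tool is a Green function which can carry phases. For any real function $\varphi(r,r')$ let
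$$\nu_p(r)=\Big\langle \delta_{r_p,r}\,\exp\Big\{i\sum_{j<p}\varphi(r_j,r_{j+1})\Big\}\Big\rangle,\qquad G=\sum_{p<P}\nu_p. \tag{3.5}$$
Call a nearest neighbor bond $\{r,s\}$ open if neither end is in $\alpha\Lambda$. We show in Appendix A that the ends of an open bond have a common successor $r'$, meaning that $K(r,r')K(s,r')>0$. Fix one for each open bond and set
$$\mathcal E_\varphi(f)=\sum_{\text{open }\{r,s\}}\left|f(r)e^{i\varphi(r,r')}-f(s)e^{i\varphi(s,r')}\right|^2. \tag{3.6}$$

We fill in the traps by defining $\tilde f(r)=f(r+1)$ on $\alpha\Lambda$, and $\tilde f=f$ elsewhere. Every site of $\alpha\Lambda$ is surrounded by a ring of six open bonds, so
$$\|\nabla\tilde f\|_2^2\le C\,\mathcal E_0(f). \tag{3.7}$$
Here $\nabla$ lists the differences across all bonds, and $C$ denotes a constant which may depend on $n$.

Appendix A proves that, for all $P\ge2$, $r_0\ne0$ and $\varphi$,
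$$\max|G|\le C\ln P,\qquad \mathcal E_\varphi(G)\le C\ln P. \tag{3.8}$$
Appendix B draws the following consequence. Let $c$ be $\alpha\Lambda$-periodic with mean zero, let $|\tau|=1$, and suppose that $\tau=1$ or $c(0)=0$. Then
$$\Big|\sum_{p<P}\tau^p\langle c(r_p)\rangle\Big|\le C\max|c|\;L\ln^{3/2}L,\qquad L=|r_0|+\sqrt P\ln P. \tag{3.9}$$

Since $\langle|R_{p+1}-R_p|^2\rangle=2\sigma^2-2\,{\rm Re}\langle c_1(r_p)\rangle$, this gives (3.2).

Next let $a_p$ be either quantity in (3.4). We use $|\sum a_p|^2\le2\,{\rm Re}\sum_p\bar a_p\sum_{p'\ge p}a_{p'}$, condition on the past at layer $p$, and apply (3.9) to the inner sum. For $t\le1$,
$$\Big\langle\Big|\sum_{p<tP}a_p\Big|^2\Big\rangle\le C\sum_{p<P}\left(\langle|r_p|\rangle+\sqrt P\ln P\right)\ln^{3/2}P=O(P^{3/2}\ln^{5/2}P). \tag{3.10}$$
The summed conditional covariances between different polymers, divided by $P$, thus tend to zero in probability. For a single polymer the conditional covariance matrix is exactly $\sigma^2/2$ times the identity at each step.

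The martingale invariance principle [11] states that vector martingales with uniformly bounded steps converge under the scaling (3.1) to Brownian motion of covariance $\Sigma$, provided their conditional covariances, summed over $p<tP$ and divided by $P$, tend in probability to $t\Sigma$ for each $t$. This completes the proof.

## 4. The Linking of the Moiré Braid

Fix $r_0\neq0$. Let $\theta_P$ be the total angle swept out by the separation of the two polymers, counted positive in the sense in which the lattice rotates. Then $\theta_P/2\pi$ is their linking number, up to a bounded end correction. Let $A_P$ be the number of layers $p<P$ in which they are nearest neighbors.

The mean change of the complex logarithm of the separation in one step is
$$H(r)=\Big\langle{\rm Log}\Big(1+\frac{(\omega-1)d}{r}\Big)\,\Big|\,r\Big\rangle=\frac{c_2(r)}{r^2}+O(|r|^{-3}), \tag{4.1}$$
where Log is the principal branch and we set $H(0)=0$. Since $c_2$ has mean zero, the sum of $H$ over the cell $\alpha k+B$ is $O(|k|^{-3})$. The total $Q=\sum_rH(r)$, taken cell by cell, therefore converges. In Appendix C we find $Q=Q_0+iQ_1$ with
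$$Q_0=\frac{2\pi\sigma^2}{\sqrt3},\qquad Q_1=\frac{\pi(2n+1)(5N+1)}{18N^2}-\phi_n>0. \tag{4.2}$$
The number $Q_1$ is the mean total angle through which all the other polymers wind about a given one at a single boundary. The ratio
$$\kappa_n=\frac{Q_1}{Q_0}=\frac{2n+1}{\sqrt3\,n(n+1)}-\frac{\sqrt3\,\phi_n}{2\pi\sigma^2} \tag{4.3}$$
controls our second result.

*As $P\to\infty$, the variables $\Theta=2\theta_P/\ln P$ and $Y=Q_0A_P/(3\ln P)$ converge jointly in law, with*
$$\left\langle e^{i\xi\Theta+i\xi'Y}\right\rangle\ \longrightarrow\ \left[\cosh\xi-i(\kappa_n\xi+\xi')\frac{\sinh\xi}{\xi}\right]^{-1}. \tag{4.4}$$
*In particular $Y$ becomes exponential with mean one, and $\Theta$ has the limiting density*
$$\frac{\cos\delta_n\ e^{\delta_n\Theta}}{2\cosh(\pi\Theta/2)},\qquad \delta_n=\tan^{-1}\kappa_n. \tag{4.5}$$
*The mean winding obeys $\langle\theta_P\rangle/\ln P\to\kappa_n/2$.*

We first show that $H$ acts as a point source. Suppose that $F(0)=0$, and that $F$ or its conjugate has the form $c(r)/r^2+O(|r|^{-3})$, with $c$ periodic under $\alpha\Lambda$ and of mean zero. Then for every $f$ of finite support,
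$$\Big|\sum_rF(r)f(r)-f(0)\sum_rF(r)\Big|\le C\|\nabla f\|_2, \tag{4.6}$$
where $C$ depends only on the bounds assumed for $F$.

To see this, replace $f$ by $f(\alpha k)$ on each cell $\alpha k+B$. The error is at most $C\|\nabla f\|_2$ by the Cauchy–Schwarz inequality, since $F$ is square summable. The same inequality along a path gives $|f(\alpha k)-f(0)|\le C|k|^{1/2}\|\nabla f\|_2$. The cell sums of $F$ are $O(|k|^{-3})$, and $\sum|k|^{-5/2}$ converges, so (4.6) follows.

Now fix real numbers $\xi\ne0$ and $\eta$. Constants may depend on these and on $r_0$. Put
$$\lambda=\frac{2\xi}{\ln P},\qquad Z_p=\ln|r_p|+i(\theta_p+\eta A_p). \tag{4.7}$$
The increment $\Delta Z$ is a function of $(r_p,r_{p+1})$ and is $O(1/|r_p|)$. Its conditional mean $H_\eta$ equals $H$, plus $i\eta$ at each of the six sites with $|r|=1$. The total of $H_\eta$ is $Q_\eta=Q+6i\eta$. Expanding the exponential,
$$\langle e^{\lambda\Delta Z}-1\,|\,r\rangle=\lambda H_\eta(r)+\lambda^2F_\lambda(r),\qquad F_\lambda(r)=-\frac{c_2(r)}{r^2}+O(|r|^{-3}), \tag{4.8}$$
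uniformly for $|\lambda|\le1$. Both $H_\eta$ and $F_\lambda$ vanish on $\alpha\Lambda$, where the polymers run parallel.

Take $\varphi=\lambda\,{\rm Im}\,\Delta Z$ in (3.5), and let $f_\pm(r)=|r|^{\pm\lambda}G(r)$ for $r\neq0$. Summing over the layers gives
$$\langle e^{\lambda Z_P}\rangle-|r_0|^\lambda=\sum_r\left[\lambda H_\eta(r)+\lambda^2F_\lambda(r)\right]\tilde f_+(r). \tag{4.9}$$
Only $|r|\le CP$ contributes, and there $|r|^{\pm\lambda}$ is bounded. On an open bond in this region,
$$|f_\pm(r)-f_\pm(s)|\le C\left|G(r)e^{i\varphi(r,r')}-G(s)e^{i\varphi(s,r')}\right|+\frac{C|\lambda|\max|G|}{|r|}.$$
By (3.7) and (3.8), $\|\nabla\tilde f_\pm\|_2^2\le C\ln P+C\lambda^2\ln^3P\le C\ln P$. Also $\tilde f_\pm(0)=G(1)=O(\ln P)$. We apply (4.6) to (4.9), and to the analogous identity for $e^{-\lambda\bar Z_p}$, which involves $f_-$:
$$\begin{aligned}\langle e^{\lambda Z_P}\rangle&=1+\lambda Q_\eta\, G(1)+O(\ln^{-1/2}P),\\ \langle e^{-\lambda\bar Z_P}\rangle&=1-\lambda\bar Q_\eta\, G(1)+O(\ln^{-1/2}P).\end{aligned} \tag{4.10}$$

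The unknown $G(1)$ is the same in both equations. Eliminating it leaves
$$\Big\langle e^{i\lambda(\theta_P+\eta A_P)}\Big[\cosh(\lambda\ln|r_P|)-i\,\frac{Q_1+6\eta}{Q_0}\sinh(\lambda\ln|r_P|)\Big]\Big\rangle\longrightarrow1. \tag{4.11}$$
The variable $\lambda\ln|r_P|$ is bounded, and by section 3 it tends to $\xi$ in probability. Choosing $\eta=Q_0\xi'/(6\xi)$ proves (4.4) for $\xi\ne0$.

It follows that $\Theta$ and $\Theta+Y$ each converge in law. The pair $(\Theta,Y)$ is therefore tight, and by continuity every limit point satisfies (4.4) at $\xi=0$ as well. For $\xi'=0$ the limit is $\cos\delta_n/\cosh(\xi-i\delta_n)$, which is the Fourier transform of (4.5).

Finally, with $\varphi=\eta=0$, (4.6) gives $\langle Z_P\rangle=Q\,G(1)+O(\ln^{1/2}P)$. Thus $\langle\theta_P\rangle=\kappa_n\langle\ln|r_P|\rangle+O(\ln^{1/2}P)$. Since $\langle\ln|r_P|\rangle/\ln P\to\frac12$, the proof is complete.

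These results give a precise meaning to the entanglement of the moiré state. For any fixed initial separation, the fraction of pairs which never become nearest neighbors tends to zero, and a typical pair links of order $\ln P$ times. For a polymer in thermal equilibrium, repulsion from the winding center suppresses contacts and removes the effect of chirality [9]. The moiré polymers avoid each other strictly, yet both the contacts and the chirality survive.

That $\kappa_n$ cannot vanish already follows from (4.2) and the irrationality of $\phi_n/2\pi$ proved in [1]. The two terms of $Q_1$ nearly cancel, however. For $n=1$, $Q_1=6\pi/49-\phi_1\approx0.0044$ and $\kappa_1\approx0.010$. For large $n$, $Q_1/\phi_n\to5\pi/(9\sqrt3)-1\approx0.0077$. Although the helices around all the coincidence sites have the same handedness, long polymers link almost equally often in the two senses.

The successive rotations need not share an axis. If the $p$th is centered on an arbitrary site $s_p$ of the preceding layer, we use the digit of the position relative to $s_p$. The arguments for (2.4), (2.5) and (3.3) are unchanged, and so are all our results. They also hold for one fixed bundle of polymers when the $s_p$ are independent and uniform modulo $\alpha$.

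With a common axis, we have let the width of the sample diverge before its height. Our results therefore make no claim about the exceptional polymers near that axis, which were followed numerically in [1,3]. Their behavior, the joint linking of three or more polymers, and the energetic selection of $n$ are not addressed here.

## Appendix A. Bounds on the Green Function

We first find a common successor for each open bond. By six-fold symmetry we may take the bond to be $\{r,r+\zeta^2\}$. If $r=\alpha k+d$, then $r+\zeta^2=\alpha(k+1)+(d-\beta)$. By (3.3), both ends can move to $\beta k+d$ provided $|d|_h\le2n$ and $|d-\beta|_h\le2n$. Writing $(x,y)$ for $x+y\zeta$, we need a representative $d=(x,y)$ of $r$ modulo $\alpha$ with
$$1-n\le x\le2n,\qquad -n\le y\le2n,\qquad 1\le x+y\le2n. \tag{A.1}$$
Let $b=(b_1,b_2)$ be the digit of $r$. The following choices satisfy (A.1).

| Digit of $r$ | Representative $d$ |
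|---|---|
| $b_1+b_2\ge1$ | $b$ |
| $b_1+b_2\le-1$ | $b+\alpha=(b_1+n,\ b_2+n+1)$ |
| $(-j,j)$ with $1\le j\le n$ | $b+\bar\zeta\alpha=(2n+1-j,\ j-n)$ |
| $(j,-j)$ with $2\le j\le n$ | $b+\zeta\alpha=(j-n-1,\ 2n+1-j)$ |

The only digits omitted are $0$ and $(1,-1)=-\zeta^2$, and for these the bond is not open.

Let $K_\varphi=Ke^{i\varphi}$ act on row vectors, so that $\nu_{p+1}=\nu_pK_\varphi$. Because $K$ is doubly stochastic,
$$\|f\|_2^2-\|fK_\varphi\|_2^2=\frac12\sum_{r,s,r'}K(r,r')K(s,r')\left|f(r)e^{i\varphi(r,r')}-f(s)e^{i\varphi(s,r')}\right|^2\ge\frac{\mathcal E_\varphi(f)}{N^2}. \tag{A.2}$$
Let $G_0$ be the Green function for $\varphi=0$, and $g$ its maximum. For any $\varphi$ we have $|G|\le G_0\le g$, and so $|GK_\varphi|\le g$. The difference $G-GK_\varphi=\nu_0-\nu_P$ has $\ell^1$ norm at most 2. For $f=G$ the left side of (A.2) is therefore at most $4g$, and
$$\mathcal E_\varphi(G)\le4N^2g. \tag{A.3}$$

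It remains to bound $g$. Following Nash [12], we split the Fourier integral for $\tilde G_0$ at $|q|=P^{-1/2}$. The long wavelengths contribute at most $C\|\tilde G_0\|_1/P\le C$. By the Cauchy–Schwarz inequality, the rest of the Brillouin zone contributes at most $C\|\nabla\tilde G_0\|_2\,(\int d^2q/|q|^2)^{1/2}$. With (3.7) and (A.3),
$$\max\tilde G_0\le C+C\sqrt{g\ln P}. \tag{A.4}$$

For the traps, note that $\alpha s$ is the only predecessor of $\beta s$. Thus $G_0(\alpha s)=(G_0K)(\beta s)=G_0(\beta s)+(\nu_P-\nu_0)(\beta s)$. Iterating, for $s\notin\alpha\Lambda$,
$$G_0(\alpha^js)=G_0(\beta^js)+\sum_{l=1}^j(\nu_P-\nu_0)(\alpha^{j-l}\beta^ls). \tag{A.5}$$
For fixed $j$, different pairs $(l,s)$ give different sites, since the exact power of $\alpha$ dividing the site is $j-l$. The last term therefore has modulus at most one, even after summation over any set of $s$.

Since $\beta^js\notin\alpha\Lambda$, we obtain $g\le1+\max\tilde G_0$. Then (A.4) gives $g\le C\ln P$, and (A.3) completes the proof of (3.8).

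## Appendix B. Averages of Periodic Functions

We prove (3.9), taking $\max|c|=1$. Choose the constant phase $e^{i\varphi}=\tau$, so that the sum to be bounded is $\sum_rc(r)G(r)$.

The martingale $R_p$ has steps shorter than 2. Azuma's inequality [13], applied to each coordinate, bounds the probability that $|r_p|>L$ by $4\exp\{-\ln^2P/16\}$ for $p\le P$. The mass of $|G|$ outside radius $L$ is therefore at most $C$. Applying the Cauchy–Schwarz inequality and (3.7)–(3.8) to the $O(L^2)$ bonds within radius $L+3$ gives
$$\epsilon\equiv\|\nabla\tilde G\|_1\le CL\ln^{1/2}L. \tag{B.1}$$

Consider any sublattice of finite index $I$. Two of its cosets can be joined by unit translations without visiting a coset twice, and different translations along this path involve different bonds. The sums of $\tilde G$ over the two cosets thus differ by at most $\epsilon$. With $S=\sum_r\tilde G(r)$,
$$\Big|\sum_{r\in\text{coset}}\tilde G(r)-\frac SI\Big|\le\epsilon. \tag{B.2}$$
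It follows that $|\sum c\,\tilde G|\le N\epsilon$. If $c(0)=0$, then $\sum c\,G=\sum c\,\tilde G$ and we are done.

If $\tau=1$, then $\sum c\,G=\sum c\,\tilde G+c(0)(P-S)$, and we must estimate $P-S$. Sum (A.5) over $s\notin\alpha\Lambda$. The sites $\beta^js$ fill $\beta^j\Lambda\setminus\alpha\beta^j\Lambda$, on which $G=\tilde G$. By (B.2),
$$\Big|\sum_{s\notin\alpha\Lambda}G(\alpha^js)-(N^{-j}-N^{-j-1})S\Big|\le2\epsilon+1. \tag{B.3}$$
Let $J$ be the least integer with $N^{J/2}>|r_0|+2P$. Then $J\le C\ln L$, and $G$ vanishes on $\alpha^J\Lambda$. Summing (B.3) over $0\le j<J$ gives
$$|P-(1-N^{-J})S|\le J(2\epsilon+1).$$
Since $S\le2P<N^J$, we have $|P-S|\le CL\ln^{3/2}L$, as required.

## Appendix C. Evaluation of the Linking Sum

We compute $Q$ as the limit of $\sum_rH(r)\chi(r/L)$ for $L\to\infty$, where $\chi$ is smooth, radial, compactly supported and equal to one near the origin. This agrees with summation by cells, because replacing $\chi$ by a constant on each cell costs $O(1/L)$. By (3.3),
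$$Q=\lim_{L\to\infty}\sum_{(k,d)\ne(0,0)}w(d)\,\chi\!\left(\frac{\alpha k+d}L\right){\rm Log}\frac{\alpha k+\omega d}{\alpha k+d}. \tag{C.1}$$

We now replace the cutoff by $\chi(\alpha k/L)$. For large $k$ the logarithm is $(\omega-1)d/(\alpha k)+O(|k|^{-2})$. At fixed $d$, the original sum minus the new one is thus a Riemann sum, with limit
$$\frac{(\omega-1)d}{Nv}\int\frac{\vec d\cdot\nabla\chi}{z}\,{\rm d}^2z=-\frac{\pi(\omega-1)|d|^2}{Nv}. \tag{C.2}$$
Since $\sum w(d)|d|^2=2N^2\sigma^2$, (2.2) shows that these terms add up to $\pi\sigma^2/v-4\pi im\sigma^2$, where $m=n+\frac12$.

In the new sum, $k=0$ contributes $i(N-1)\phi_n$. For the other terms define
$$\ell(z)=\sum_{k\ne0}{\rm Log}(1+z/k),\qquad z\in2V, \tag{C.3}$$
where the six rotations of each $k$ are grouped together. Every $1+z/k$ has positive real part, and each group is $O(|k|^{-6})$. Thus $\ell$ is analytic, with $\ell(\zeta z)=\ell(z)$ and $\ell(\bar z)=\overline{\ell(z)}$. The terms with $k\ne0$ give $\sum_dw(d)[\ell(d/\beta)-\ell(d/\alpha)]$. Using $\beta=\zeta\bar\alpha$ and $w(\bar d)=w(d)$, we find $Q_0=\pi\sigma^2/v$ and
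$$Q_1=(N-1)\phi_n-4\pi m\sigma^2-2U,\qquad U={\rm Im}\sum_dw(d)\,\ell(d/\alpha). \tag{C.4}$$

The sum $U$ can be turned into an integral. Let $\Gamma(z)=\sum_{b\in B}\ell((b+z)/\alpha)$ on the convex hull of $B$, which contains the closure of $V$. With the same grouping,
$$\Gamma'(z)=\sum_{y\in\Lambda\setminus B}\frac1{y+z},$$
which is real for real $z$. Hence ${\rm Im}[\Gamma(z)-\Gamma(0)]$ is odd under conjugation, and ${\rm Im}\,\Gamma$ has the same average over $B$ as over $V$. The first average is $U$, so
$$U=\frac1v\int_{B+V}{\rm Im}\,\ell(z/\alpha)\,{\rm d}^2z. \tag{C.5}$$

The point $z_*=m+i/(2\sqrt3)$ is a corner of $\alpha V$ and a vertex of the boundary of $B+V$. From $z_*$ to $\zeta z_*$ that boundary is a zigzag of $2n+1$ equal edges of alternating direction. The zigzag is therefore symmetric under inversion through its midpoint $\alpha/2$. Let $W$ be the sector of $B+V$ bounded by it and by the rays through $z_*$ and $\zeta z_*$. Six rotated copies of $W$ tile $B+V$.

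The function $ze^{\ell(z)}$ is the Weierstrass sigma function of $\Lambda$. It is odd, and under $z\to z+1$ it is multiplied by $-e^{\pi(z+1/2)/v}$. The constant $\pi/v$ follows from Legendre's relation and six-fold symmetry [14]. Consequently
$$\psi(z)=\ell(z)+{\rm Log}\,z-\frac{\pi z}{2v}$$
obeys $\psi(1-z)=\psi(z)$ on the convex set $2V\cap(1+2V)$. The branch is checked at $z=\frac12$.

This convex set contains the zigzag divided by $\alpha$, by the inversion symmetry and because the closure of $B+V$ lies in $2\alpha V$. The indicator function of $W/\alpha$ differs from that of the triangle with vertices $0$ and $\frac12(1\pm i/\sqrt3)$ by a function which is supported in the set and is odd under $z\to1-z$. The integral of ${\rm Im}\,\psi$ over the triangle vanishes by conjugation, so its integral over $W/\alpha$ vanishes too. This removes $\ell$ from the problem:
$$U=\frac6v\int_W\left[\frac\pi{2v}\,{\rm Im}\frac z\alpha-{\rm Arg}\frac z\alpha\right]{\rm d}^2z. \tag{C.6}$$

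Let $W_0$ be the part of $B+V$ with $0<\arg z<\pi/3$. It has area $Nv/6$ and is symmetric about its bisector. We obtain $W$ from $W_0$ by removing the triangle with vertices $0,m,z_*$ and adding its rotation by $\pi/3$. This triangle has area $mv/6$ and centroid $2m/3+iv/9$. Since $\arg\alpha=\pi/6+\phi_n/2$,
$$\int_W{\rm Arg}\frac z\alpha\,{\rm d}^2z=-\frac{\phi_n}2\,\frac{Nv}6+\frac\pi3\,\frac{mv}6. \tag{C.7}$$

The region $W_0$ is the equilateral triangle $0,m,\zeta m$, with $n+1$ triangular teeth added along its outer side and $n$ removed. Each tooth has base $\frac12$ and height $v/6$. The first moment of $W_0$ along its bisector is therefore $v^2(m^3/3+5m/108)$. Using $N=3m^2+\frac14$,
$$e^{-i\pi/6}\int_Wz\,{\rm d}^2z=v^2\Big(\frac{m^3}3+\frac{5m}{108}\Big)+i\,\frac{mv}6\Big(\frac{2m}3+\frac{iv}9\Big)=\frac{mv}9\,(vN+im). \tag{C.8}$$
Dividing by $e^{-i\pi/6}\alpha=2mv+i/2$ gives $\int_W{\rm Im}(z/\alpha)\,{\rm d}^2z=mv^2(N-1)/(54N)$. Hence
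$$U=\frac{N\phi_n}2-\frac{\pi m(5N+1)}{18N}. \tag{C.9}$$
Substituting (C.9) and (2.6) into (C.4) yields $Q_1=\pi m(5N+1)/(9N^2)-\phi_n$, which is the formula in (4.2).

To find the sign, we rewrite it as
$$Q_1+\phi_n=\frac{5\pi}{9\sqrt3}\Big(1-\frac{N+1}{20N^2}\Big)\,2\tan\frac{\phi_n}2. \tag{C.10}$$
The first factor exceeds $1.007$. For $n\ge2$ the second exceeds $0.997$, so the right side exceeds $\phi_n$. For $n=1$ we have $6\pi/49>0.384>\phi_1$. Thus $Q_1>0$ for every $n$.
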